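# Optimal weights and volume growth for moduli spaces of flat surfaces with erasing forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that $e^{-\mathrm{Area}-\ell^2}$ is integrable on the moduli space of flat surfaces with an erasing forest, where $\ell$ is the length of the forest. We show that for generic cone angles, in every genus, the factor $e^{-\ell^2}$ can be removed. For arbitrary angles we replace it by $(1+\ell)^{-s}$, with an explicit range of $s$. We find the exact range for every forest on flat tori, and for every union of paths in every stratum of abelian differentials. We also find the growth exponent of the mean number of geodesic spanning trees on flat spheres with no angle in $\pi\mathbb N$.

## 1. Introduction

Fix a genus $g$, a forest $F$ with $n$ labelled vertices and $r\ge1$ edges, and angles $\alpha_1,\dots,\alpha_n>0$. Let $\mathcal M$ be Nguyen's moduli space [N1, N2] of triples $(\Sigma,F,\xi)$, where:

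- $\Sigma$ is a closed oriented flat surface of genus $g$ in which $F$ is embedded geodesically;
- the cone angle at the $i$-th vertex is $\alpha_i$ (the value $2\pi$ is allowed), and there are no other singularities;
- $\xi$ is a unit parallel vector field on $\Sigma\setminus F$.

We assume $\mathcal M\ne\emptyset$. If all $\alpha_i\in2\pi\mathbb N$, put $N=2g+n-1$ and $d=r$. Otherwise put $N=2g+n-2$ and $d=r-1$. The space $\mathcal M$ has complex dimension $N$ and carries a natural volume form $\mu=\mu_{\rm Tr}$. Write $A$ for the area and $\ell$ for the total length of $F$, and set
$$V(L)=\mu\{A\le1,\ \ell\le L\sqrt A\}.$$
Implied constants depend only on $(g,F,\alpha)$ unless stated otherwise.

### Previous results

The main theorem of [N2] is
$$\int_{\mathcal M}e^{-A-\ell^2}\,d\mu<\infty .$$
Replacing the Gaussian by a cut-off in its proof gives $V(L)\ll L^{2d}$. I know of no better bound valid in general. More is known in special cases.

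- For translation surfaces and $r=1$, Veech's Siegel formula [V] gives quadratic growth.
- Suppose $g=0$ and no partial sum of the curvatures $2\pi-\alpha_i$ equals $2\pi$. Then Fu and Tahar [FT] bound the number and normalized lengths of simple saddle connections, so $V$ is bounded.
- Aulicino, Masur, Pan and Su [AMPS] count saddle connections disjoint from one fixed saddle connection in hyperelliptic components.

Sauvaget's finiteness theorem [S] concerns a different space, in which the holonomy varies and no forest is marked.

### New results

The *turning* $\tau(\gamma)$ of a smooth closed curve avoiding the vertices is its total signed geodesic curvature.

**Definition.** A *band* is a simple closed curve $\gamma$ avoiding the vertices, with $\tau(\gamma)=0$, whose algebraic intersection numbers $\gamma\cdot e$ with the edges of $F$ lie in $\{0,\pm1\}$ and are not all zero. The *band number* $c$ is the largest number of disjoint bands on one surface of $\mathcal M$, no two of which meet the same edge of $F$.

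The number $c$ is easy to bound from the angles. Orient each edge $e$ of $F$. Let $\theta_e$ be the sum of the angles on the component of $F\setminus e$ containing its initial vertex. The holonomy computation in [N1, §4.1] gives
$$\tau(\gamma)\equiv\pm\sum_{e\in F}(\gamma\cdot e)\,\theta_e\pmod{2\pi}.\tag{1}$$
Call a nonempty set of edges *resonant* if $\sum\pm\theta_e\in2\pi\mathbb Z$ over that set, for some choice of signs. By (1), $c$ is at most the largest number of disjoint resonant sets. Hence $c\le d$, because $c=r$ forces all $\theta_e$, and so all $\alpha_i$, into $2\pi\mathbb Z$.

The $\theta_e$ are local coordinates on the set of angle vectors whose sum on each tree lies in $2\pi\mathbb Z$. Thus $c=0$ outside finitely many hyperplanes in this set.

Define
$$a^*=\begin{cases}0&\text{if } c=0,\\ 1&\text{if } c=1\text{ and some }\alpha_i\notin\pi\mathbb N,\\ 2&\text{if } c=1\text{ and all }\alpha_i\in\pi\mathbb N,\\ 2c-2&\text{if } c\ge2.\end{cases}$$

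**Theorem A.**

1. There are $C>0$, a rational number $a\ge0$ and an integer $b\ge0$ such that $V(L)\sim CL^a(\log L)^b$ as $L\to\infty$. For $s>0$,
$$\int_{\mathcal M}e^{-A}(1+\ell)^{-s}\,d\mu<\infty\iff s>a .$$
2. We have $a\le a^*$.
3. If no $\alpha_i$ lies in $\pi\mathbb N$, then also $a\le c+\max(g-1,0)$.
4. If $c=0$, in particular if no set of edges is resonant, then $\ell^2\ll A$ on $\mathcal M$ and
$$\int_{\mathcal M}e^{-A}\,d\mu<\infty .$$

The exponent $a^*$ is strictly smaller than $2d$, unless $d=1$ and all $\alpha_i\in\pi\mathbb N$. In that case $2d$ is the true exponent.

Part 4 has examples in every positive genus. Remove from a translation surface a small kite with apex angles $0<\theta<\theta'<\pi$, and glue its equal sides together. The resulting two edges have $\theta_e\equiv\pm\theta,\pm\theta'$, so there is no resonance.

**Theorem B (exact exponents).**

1. If all $\alpha_i\in\pi\mathbb N$, then $a\ge2$.
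2. Let $g=1$ and all $\alpha_i=2\pi$, and let $F$ be any forest. Let $D$ be the sum of the combinatorial diameters of its trees. Then $c=D$ and $a=\max(2,2D-2)$.
3. Let all $\alpha_i\in\{4\pi,6\pi,\dots\}$, and let $F$ be a union of paths and isolated vertices. Then $a=\max(2,2r-2)$.
4. Let $g=0$. A *split* is a partition of $\{1,\dots,n\}$ into two parts, each of curvature $2\pi$. Two splits are *compatible* if a part of one is contained in a part of the other. Let $c(\alpha)$ be the largest number of distinct pairwise compatible splits. Suppose that no $\alpha_i$ lies in $\pi\mathbb N$, or that all $\alpha_i<2\pi$ and $\alpha\ne(\pi,\pi,\pi,\pi)$. Then the maximum of $a$ over all trees $F$ equals $c(\alpha)$. Equivalently, the mean number of geodesic spanning trees of length at most $L$ on a unit-area sphere is $L^{c(\alpha)+o(1)}$.

So the bound $a\le a^*$ is attained in all four cases of its definition, and for every value of $c$. For a star on a torus the earlier bound $L^{2r}$ becomes $L^{2+o(1)}$. For convex spheres with $n\ge5$, the bound $L^{2n-4}$ becomes $L^{1+o(1)}$. We do not compute $a$ for every $(g,F,\alpha)$, and we do not compute $b$ in general.

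**Sources of the methods.** Integrating out a basis of edges one at a time follows [N2]. Using Delaunay triangulations for measure estimates goes back to Masur and Smillie [MS]. Lemma 3 adapts the standard description of vertex cycles of train tracks. The lower bound uses cyclic configurations of homologous saddle connections, as in Eskin, Masur and Zorich [EMZ]. Fu [Fu] applied o-minimality to Delaunay regions of convex spheres. The main new estimate is Proposition 2.

## 2. Charts and Delaunay triangulations

We recall the charts of [N1]. An *admissible triangulation* is a geodesic triangulation containing $F$ and having the same vertices. There are finitely many combinatorial types $T$. The edge set $E$ of each has $6g-6+3n$ elements.

Orient each edge, and choose a side of each edge of $F$. The field $\xi$ then assigns a vector $z_e\in\mathbb C$ to every $e\in E$. Each side of a triangle has the form $uz_e$, where $u$ is a unit complex number fixed by $T$ and $\alpha$. The three sides of each triangle sum to zero. These *triangle equations* define an $N$-dimensional subspace $H_T\subset\mathbb C^E$.

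The vectors coming from $\mathcal M$ form an open set $U_T\subset H_T$. It is a union of connected components of the set where all triangles are positively oriented, because there the cone angles are continuous and fixed modulo $2\pi$. The map $U_T\to\mathcal M$ is a local chart in which $\mu$ is a constant multiple of Lebesgue measure. Points of $\mathcal M$ have no nontrivial automorphisms, since an automorphism fixes an edge of $F$ pointwise.

Call an admissible triangulation *Delaunay* if, for each edge outside $F$, the two opposite angles have sum at most $\pi$. We apply the following result of Bobenko and Springborn [BS, §2] to $\Sigma$ cut along $F$. A compact flat surface with piecewise geodesic boundary and a given vertex set has a canonical tessellation by polygons inscribed in circles. Its Delaunay triangulations are exactly the triangulations of these polygons, and the added diagonals are the edges where the angle sum equals $\pi$.

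Two edges are *adjacent* if they are sides of a common triangle. If $A\le1$, the angle $\vartheta$ between two sides $e,f$ of a triangle satisfies
$$\sin\vartheta\le \frac{2}{|z_e||z_f|}.\tag{2}$$

**Lemma 1.** Let $A\le1$ and let the triangulation be Delaunay. Suppose $f\notin F$ has length $\lambda\ge2$ and is a longest side of both its triangles. Then $f$ is adjacent to an edge of length less than $3/\lambda$ which makes an angle $\pi/2+O(\lambda^{-2})$ with it.

*Proof.* The two triangles are distinct, since the gluing along $f$ is a translation. Their heights $h,h'$ over $f$ therefore satisfy $h+h'\le2/\lambda$. The feet of the altitudes lie in $f$. Let $x,x'\le\lambda/2$ be their distances to the nearer endpoint.

In the first triangle, the angle opposite $f$ has cotangent $(h^2-x(\lambda-x))/(\lambda h)$, and similarly in the second. The Delaunay condition says that the two cotangents have nonnegative sum. Hence
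$$\frac{x(\lambda-x)}h+\frac{x'(\lambda-x')}{h'}\le h+h'\le\frac2\lambda .$$
So $x/h\le4/\lambda^2\le1$. The side with components $(x,h)$ has the required angle, and its length is at most $\sqrt2\,h<3/\lambda$. ∎

## 3. The volume of a dyadic region

Fix $T$, a total order $\prec$ on $E$, and $k\in\mathbb Z^E$. Let $R=R(T,\prec,k)$ be the set of $z\in U_T$ such that:

- the triangulation is Delaunay and $A\le1$;
- the lengths $|z_e|$ are nondecreasing along $\prec$;
- $2^{k_e}\le|z_e|<2^{k_e+1}$ for all $e$.

We consider only nonempty regions.

Let $j\ge1$ be an integer, called a *level*. An edge is *$j$-long* if $k_e\ge j$ and *$j$-short* if $k_e\le-j$. A *$j$-cluster* is a connected component, under adjacency, of the set of $j$-long edges.

For $Y\subset E$, let $\partial Y$ be the set of edges outside $Y$ that are adjacent to an edge of $Y$. A $j$-cluster $Y$ is *active* if it contains an edge of $F$. It is *isolated* if every edge of $\partial Y$ is $j$-short; this includes the case $\partial Y=\emptyset$.

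Let $c_j$ be the number of active $j$-clusters, and $c'_j$ the number of these that are isolated. Let $q_j$ be the complex rank of the linear forms $z_e$ on $H_T$, taken over the $j$-short edges. Put
$$\varphi_j=c_j+c'_j-2q_j .$$

**Proposition 2.** $\ \mu(R)\ll 2^{\sum_{j\ge1}\varphi_j}$.

*Proof.* Let $B$ be the set of edges $e$ for which $z_e$ is not in the span of the forms $z_f$ with $f\prec e$. Then $(z_e)_{e\in B}$ are coordinates on $H_T$, and the coordinates preceding $e$ determine $z_f$ for every $f\prec e$.

For each $e\in B$ we fix the preceding coordinates and bound the area of the set of values that $z_e$ takes on $R$. By Fubini's theorem, $\mu(R)$ is at most a constant times the product of these bounds.

If $k_e\le0$, we use the bound $O(4^{k_e})$. The $j$-short edges form an initial segment of the order, so exactly $q_j$ of them lie in $B$. The product of these bounds is therefore $O(4^{-\sum_j q_j})$.

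Now let $k_e\ge1$, and let $Y(e)$ be the component of $e$ in $\{f:f\succeq e\}$. By (2), the argument of $z_f$ for any one $f\in Y(e)$ determines $\arg z_e$ modulo $\pi$, up to $O(4^{-k_e})$.

*Case 1: $Y(e)$ contains no edge of $F$.* The last edge $f$ of $Y(e)$ satisfies the hypotheses of Lemma 1. The edge provided by that lemma has length less than $2$, so it precedes $e$ and its vector is fixed. Thus $\arg z_f$, and hence $\arg z_e$, lies in boundedly many intervals of length $O(4^{-k_e})$. The area available to $z_e$ is $O(1)$.

*Case 2: $Y(e)$ contains an edge of $F$.* All edges of $\partial Y(e)$ precede $e$. Let $p$ be the last of them, and set $k_p=-\infty$ if there is none. If $p$ exists, apply (2) to $p$ and an adjacent edge of $Y(e)$. Since $k_p\le k_e$, this confines $\arg z_e$ to a set of measure $O(2^{-k_p-k_e})$. In all cases the available area is $O(2^{w_e})$, where
$$w_e=\min(2k_e,\;k_e-k_p)=\sum_{\substack{j\ge1\\ k_p<j\le k_e}}\bigl(1+\mathbf 1_{\{k_p\le-j\}}\bigr).$$
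For each $j$ in this sum, $Y(e)$ is an active $j$-cluster, and it is isolated exactly when $k_p\le-j$. Different edges $e$ give different sets $Y(e)$, because $e$ is the first edge of $Y(e)$. Hence the sum of $w_e$ over the edges in Case 2 is at most $\sum_j(c_j+c_j')$. Multiplying all the bounds proves the proposition. ∎

## 4. Clusters and bands

Fix a large integer $Q$, depending only on $(g,F,\alpha)$. Call a level $j$ *regular* if $j>Q$ and no $k_e$ lies in $[j-Q,j-1]$. At most $Q(|E|+1)$ levels are not regular. At a regular level, every edge that is not $j$-long has length less than $2^{j-Q}$.

**Lemma 3.** If $Q$ is large enough, the following hold at every regular level $j$, on every surface of $R$.

(i) If all edges at the $i$-th vertex are $j$-long, then $\alpha_i\in\pi\mathbb N$.

(ii) For each active $j$-cluster $Y$ there is a band that crosses only edges of $Y$, and crosses some edge exactly once. The bands of different clusters are disjoint. In particular $c_j\le c$.

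*Proof.* (i) By (2), every corner at the vertex has angle within $O(2^{-Q})$ of $0$ or $\pi$. So the fixed number $\alpha_i$ is within $O(2^{-Q})$ of $\pi\mathbb Z$.

(ii) By the triangle inequality, a triangle with a side in $Y$ has two or three sides in $Y$. To each such triangle we attach a *switch equation* in real unknowns $(x_e)_{e\in Y}$.

- If exactly two sides $e,f$ lie in $Y$, the equation is $x_e=x_f$. We call the corner between them *sharp*.
- If all three sides $e,f,f'$ lie in $Y$, with $e$ longest, the equation is $x_e=x_f+x_{f'}$. We call the two corners at the ends of $e$ *sharp*.

Sharp corners have angle $O(2^{-Q})$. The lengths $|z_e|$ satisfy the switch equations up to $O(2^{j-Q})$; in the second case the error is at most twice the height over $e$. Only finitely many linear systems occur, so the length vector is within $O(2^{j-Q})$ of an exact solution. All the lengths are at least $2^j$, so this solution is positive when $Q$ is large.

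Let $e_0\in Y$ be an edge of $F$. The cone of nonnegative solutions has an extreme ray $x$ with $x_{e_0}>0$. View its support as a subgraph $\sigma$ of the trivalent graph dual to $T$. By extremality, the real solutions supported on $\sigma$ form a line. So $\sigma$ is connected. Its vertices have degree $2$ or $3$, and each imposes at most one equation. Thus its number of edges exceeds its number of vertices by at most one.

It follows that $\sigma$ is a cycle, a theta graph, or a *barbell*, meaning two disjoint cycles joined by a path. The weights are constant along paths through vertices of degree $2$.

On a theta graph, both trivalent vertices would say that the largest of the three weights is the sum of the other two. The solution space would have dimension two, so this case does not occur. After scaling, the weights are therefore all $1$ on a cycle. On a barbell they are $1$ on the two cycles and $2$ on the path.

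Mark $x_f$ points on each edge $f$, and join them inside the triangles by disjoint arcs cutting off sharp corners. This gives a single simple closed curve $\gamma$. In the barbell case it crosses each edge of the path once in each direction. So all its algebraic intersection numbers with edges lie in $\{0,\pm1\}$.

Make $\gamma$ smooth and orthogonal to the edges it crosses. An arc cutting off a corner of angle $\vartheta$ then has turning $\pm\vartheta$. Hence $\tau(\gamma)=O(2^{-Q})$. By (1), $\tau(\gamma)$ lies in a fixed finite union of cosets of $2\pi\mathbb Z$. So $\tau(\gamma)=0$ when $Q$ is large.

If $\sigma$ is a cycle, then $\gamma\cdot e_0=\pm1$. If $\sigma$ is a barbell, consider one of its two cycles as a closed curve. It cuts off one corner of angle $\pi-O(2^{-Q})$ and otherwise only sharp corners. Its turning is therefore not in $2\pi\mathbb Z$. By (1) it crosses an edge $f$ of $F$, and then $\gamma\cdot f=\pm1$. In both cases $\gamma$ is a band.

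Different clusters share no edges and touch no common triangle, which gives the remaining claims. ∎

**Lemma 4.** Suppose no $\alpha_i$ lies in $\pi\mathbb N$. If $j$ is regular and $c'_j\ge1$, then $2q_j\ge c'_j-g+1$.

*Proof.* Take the bands of the $c_j'$ isolated active clusters. These disjoint curves cut $\Sigma$ into at least $c_j'-g+1$ pieces.

We claim that each piece $P$ contains a $j$-short edge. The piece borders the band of some isolated cluster $Y$. This band crosses an edge $e\in Y$ exactly once, and no other band meets $e$. So an endpoint $v$ of $e$ lies in $P$. By Lemma 3(i), some edge at $v$ is not $j$-long. The first such edge met when turning around $v$ from $e$ lies in $\partial Y$, so it is $j$-short. No band crosses it, so it lies in $P$.

Choose one such edge in each piece. This gives a set $Z$ of $j$-short edges that are pairwise disjoint, endpoints included. It suffices to show that their forms have rank at least $|Z|/2$.

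A linear relation among these forms is a combination of triangle equations in which all edges outside $Z$ cancel. In such a combination, the coefficients of two triangles sharing an edge outside $Z$ determine each other through the gluing rotation. Remove $Z$ and all vertices from $\Sigma$. On each remaining component the coefficients are determined up to a common factor, and they vanish unless the component has trivial rotational holonomy. So the space of relations is spanned by one relation for each component with trivial rotational holonomy. That relation involves only edges bordering the component.

Each edge of $Z$ borders at most one such component. An edge with distinct endpoints has the same component on both sides. For a loop at the $i$-th vertex, its two push-offs bound an annulus containing only that vertex. Their holonomies differ by $\alpha_i\notin2\pi\mathbb Z$, so they cannot both be trivial.

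The spanning relations thus have disjoint supports. No support is a single edge, since $z_e\ne0$. So the space of relations has dimension at most $|Z|/2$. ∎

## 5. Proof of Theorem A

### The upper bounds

At a regular level, $\varphi_j\le a^*$. There are three cases.

- If $q_j\ge1$, then $\varphi_j\le2c_j-2\le2c-2\le a^*$.
- If $q_j=0$ and $c'_j=0$, then $\varphi_j=c_j\le c\le a^*$.
- If $q_j=0$ and $c_j'\ge1$, there are no $j$-short edges. An isolated cluster then has empty boundary, so it is all of $E$. Thus $\varphi_j=2$. By Lemma 3, $c\ge1$ and all $\alpha_i\in\pi\mathbb N$, so $a^*\ge2$.

If no $\alpha_i$ lies in $\pi\mathbb N$, we have a second bound at regular levels. Either $c_j'=0$ and $\varphi_j\le c$, or Lemma 4 gives $\varphi_j\le c+g-1$.

Let $\bar a\ge0$ denote $a^*$, or $c+\max(g-1,0)$ when the second bound applies. Let $L\ge2$ and $J=\lceil\log_2L\rceil$. The set $\{A\le1,\ \ell\le L\}$ is covered by the images of regions $R$ with $k_e\le J$ for all $e\in F$. For such a region put $K=\max_e|k_e|$.

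The levels that are not regular contribute at most a constant, so
$$\sum_{j\le J}\varphi_j\le\bar aJ+O(1).$$
For $j>J$ there are no active clusters, and $\varphi_j=-2q_j$.

Suppose $K>J$. We claim that some edge has $k_e\le1-K$. This is clear if $\min_e k_e=-K$. Otherwise the longest edge has $k_e=K$ and is not in $F$. Lemma 1 then provides an edge of length less than $3\cdot2^{-K}$, which proves the claim. Thus $q_j\ge1$ for all $j\le K-1$.

Proposition 2 now gives
$$\mu(R)\ll2^{\bar aJ}\,4^{-\max(K-J,0)} .$$
There are $O((K+1)^{|E|-1})$ regions with a given $K$. Summing over $K$,
$$V(L)\le\mu\{A\le1,\ \ell\le L\}\ll L^{\bar a}(\log L)^{6g-6+3n}.\tag{3}$$
This gives parts 2 and 3 once the asymptotic formula is established.

If $c=0$, Lemma 3 shows that no regular level has an active cluster. Some level $j\le Q(|E|+1)+1$ is regular, so $\ell\ll1$ whenever $A\le1$. By scaling, $\ell^2\ll A$ on $\mathcal M$. By (3), $\mu\{A\le1\}$ is finite. By homogeneity, $\int e^{-A}d\mu=N!\,\mu\{A\le1\}<\infty$. This proves part 4.

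### The asymptotic formula

Let $D_T\subset U_T$ be the semialgebraic set where the triangulation is Delaunay. The preimages of a point under $\bigsqcup_TD_T\to\mathcal M$ correspond to its Delaunay triangulations. By §2, their number $\nu(z)$ is a product of Catalan numbers. It depends only on $T$ and on which Delaunay inequalities are equalities at $z$. Therefore
$$V(L)=\sum_T\sum_{\nu_0}\frac1{\nu_0}\,\mu\{z\in D_T:\ \nu(z)=\nu_0,\ A\le1,\ \ell\le L\sqrt A\}.$$
This is a finite linear combination of volumes of semialgebraic families, and these volumes are finite by (3).

Comte, Lion and Rolin [CLR] proved that the volume of the fibres of a globally subanalytic family, where finite, is a polynomial in globally subanalytic functions of the parameter and their logarithms. A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. So for large $L$, the function $V(L)$ is a polynomial in $\log L$ whose coefficients are convergent Puiseux series in $1/L$. Since $V$ is nondecreasing and not identically zero, its leading term is $CL^a(\log L)^b$ with $C>0$, rational $a\ge0$ and an integer $b\ge0$.

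### The weights

By homogeneity, $\mu\{\sqrt A\le t,\ \ell/\sqrt A\le\lambda\}=t^{2N}V(\lambda)$. Hence
$$\int_{\mathcal M}\frac{e^{-A}\,d\mu}{(1+\ell)^{s}}=\int_0^\infty\!\!\int_0^\infty\frac{2N\,t^{2N-1}e^{-t^2}}{(1+t\lambda)^{s}}\,dt\,dV(\lambda).$$
The ratio $(1+t\lambda)/(1+\lambda)$ lies between $\min(1,t)$ and $\max(1,t)$. So for $0<s<2N$ the inner integral is comparable to $(1+\lambda)^{-s}$, with constants depending on $s$. The whole integral is then finite exactly when $\int_0^\infty V(\lambda)(1+\lambda)^{-s-1}d\lambda$ is finite, that is, when $s>a$.

Finally $a\le a^*<2N$, because $c\le d\le N$, and $N\ge2$ when all $\alpha_i\in\pi\mathbb N$. The case $s\ge2N$ follows by monotonicity in $s$. ∎

## 6. Proof of Theorem B

To prove $a\ge x$, it suffices by scaling to find subsets of $\mathcal M$ of measure $\gg L^x$ on which $A\asymp1$ and $\ell\ll L$.

### Part 1

If all $\alpha_i\in\pi\mathbb N$, all gluing rotations are $\pm1$. So $SL(2,\mathbb R)$ acts on $\mathcal M$ and preserves $\mu$. Fix $e\in F$ and a small relatively compact open set on which $\operatorname{Re}z_e\in(1,2)$. On its image under $\operatorname{diag}(L,L^{-1})$ we have $A\asymp 1$, $\ell\ll L$ and $\arg z_e=O(L^{-2})$. This image therefore has $\gg L^2$ pairwise disjoint rotated copies, all of the same measure. So $a\ge2$.

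### A lower bound from homologous loops

**Proposition 5.** Let all $\alpha_i\in2\pi\mathbb N$. Suppose some $X_0\in\mathcal M$ has $p\ge2$ disjoint horizontal closed saddle connections $\beta_1,\dots,\beta_p$ that meet $F$ only at vertices. Suppose they cut $X_0$ into pieces $P_1,\dots,P_p$ with $\partial P_i=\beta_i-\beta_{i+1}$ (indices modulo $p$), and that each $P_i$ contains a non-horizontal edge $e_i$ of $F$. Then $a\ge2p-2$.

*Proof.* Choose an admissible triangulation $T$ containing the $\beta_i$. These loops are homologous, so throughout $H_T$ they have a common vector $v=v(z)$. Let $U\subset U_T$ be a small ball about $X_0$ that embeds in $\mathcal M$, and on which every $|\det(v,z_{e_i})|$ is bounded below. Put
$$U_L=\{z\in U:\ |\operatorname{Im}v|\le L^{-2}\}.$$
Then $\mu(U_L)\gg L^{-2}$.

For $t\in(\mathbb Z\cap[0,L^2])^p$, let $S_t$ apply the shear
$$y\mapsto y+t_i\det(v,y)\,v$$
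to the triangles of $P_i$, for each $i$. These shears fix $v$ and preserve oriented areas, so $S_t$ maps $U_T$ to itself. It also preserves $\mu$, because on each fibre $v=\text{const}$ it is an affine map with unipotent linear part.

On $S_tU_L$, every edge vector has real part $O(L^2)$ and imaginary part $O(1)$. Applying $\operatorname{diag}(L^{-1},L)$ gives surfaces with $A\asymp1$ and $\ell\ll L$. There are $\gg L^{2p}$ values of $t$. So it suffices to prove that the map $(t,z)\mapsto S_tz\in\mathcal M$, for $z\in U_L$, has multiplicity bounded independently of $L$.

Fix $X=S_tz$, and let $\psi$ be the piecewise affine homeomorphism from $X$ to the surface $z$ that undoes the shears. Suppose that also $X=S_{t'}z'$. This second presentation gives loops $\beta_i'$ on $X$ with vector $v'=v(z')$. Since $|\det(v,v')|\ll L^{-2}$ and all $t_i\le L^2$, the loops $\psi(\beta'_i)$ have bounded length.

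The surfaces in $U$ are uniformly bi-Lipschitz equivalent to $X_0$. So these loops lie in boundedly many homotopy classes based at vertices. All cone angles of $X$ are at least $2\pi$, so each based homotopy class contains only one geodesic loop. Hence there are boundedly many possibilities for $(\beta_i')_i$.

Given these loops, we know $v'$ and the pieces. The vector of $e_i$ on $X$ is
$$z'_{e_i}+t_i'\det(v',z'_{e_i})\,v'.$$
Its determinant with $v'$ gives $\det(v',z'_{e_i})$, which is bounded away from $0$. Since $z'_{e_i}$ is bounded, $t_i'$ is determined up to $O(1)$. Finally, the loops and $t'$ determine $z'$ by undoing the shears. ∎

### Part 2

We first show $c\le D$. Since $D\ge1$, we may assume $c\ge2$. Take $c$ bands as in the definition. A simple closed curve bounding a disc in a flat torus has turning $\pm2\pi$. So the bands are essential, and hence parallel.

Pass to the infinite cyclic cover in which the bands lift to closed curves. The lifts are linearly ordered, and consecutive lifts belong to different bands. An edge of $F$ meets at most one band, so a lifted edge meets at most one lifted band. Therefore, for a lifted tree of diameter $\delta$, at most $\delta$ lifted bands separate two of its vertices.

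Fix one lift of each tree. Every band has $\gamma\cdot e\ne0$ for some edge $e$, so one of its lifts separates the endpoints of the lift of $e$. Summing over the trees gives $c\le D$.

For the converse, take a square torus. Place a longest path of each nontrivial tree along one vertical closed geodesic, with the paths one above another. Draw the remaining branches as very small straight-line trees, lying above the vertices to which they are attached. Put the isolated vertices at other heights.

The horizontal closed geodesics through points near the midpoints of the $D$ vertical edges show that $c\ge D$. If $D\ge2$, those through the lower endpoints of these edges satisfy Proposition 5 with $p=D$. Together with part 1 and Theorem A, this gives $a=\max(2,2D-2)$.

### Part 3

The upper bound follows from $c\le r$. By part 1 it remains to verify the hypothesis of Proposition 5 with $p=r\ge2$.

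Number the vertices so that every edge of $F$ joins consecutive indices. On $\mathbb R^2/\mathbb Z^2$, place the $i$-th vertex at $(0,i/n)$. For $i<n$, let $s_i$ be the vertical segment from vertex $i$ to vertex $i+1$. Let $\beta_i$ be the horizontal loop at vertex $i$.

We use the following operation. Slit the surface along one of these saddle connections, slit a large flat torus along an embedded segment with the same vector, and glue the slits crosswise. This adds $2\pi$ to the angle at each endpoint, and so adds $4\pi$ in the case of a loop. One of the two copies of the saddle connection keeps its name.

Write $\alpha_i=2\pi(o_i+1)$ with $o_i\ge1$. Let $\varepsilon_i\in\{0,1\}$ be the parity of $o_1+\dots+o_i$, so that $\varepsilon_0=\varepsilon_n=0$. Perform the operation $\varepsilon_i$ times on $s_i$, and $(o_i-\varepsilon_{i-1}-\varepsilon_i)/2$ times on $\beta_i$. The latter is a nonnegative integer, because its numerator is even and at least $-1$.

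The result is a translation surface with angles $\alpha_i$. It contains $F$, whose edges are among the $s_i$. The $r$ loops $\beta_i$ at the lower endpoints of these edges satisfy Proposition 5.

### Part 4

*Upper bound.* By Gauss–Bonnet, a band on a sphere defines a split, and disjoint bands define compatible splits. Two disjoint bands with the same split bound an annulus without vertices. They then have the same intersection numbers with $F$ up to sign, so they meet a common edge. Thus $c\le c(\alpha)$.

If no angle lies in $\pi\mathbb N$, Theorem A(3) gives $a\le c(\alpha)$. If all $\alpha_i<2\pi$, all curvatures are positive, so $c(\alpha)\le1$. The only such angle vector with all entries in $\pi\mathbb N$ is $(\pi,\pi,\pi,\pi)$. So Theorem A(2) again gives $a\le c(\alpha)$.

*Lower bound.* Put $p=c(\alpha)$; we may assume $p\ge1$. Represent $p$ compatible splits by the edges of an auxiliary tree, with the indices $1,\dots,n$ distributed among its nodes. Put $\kappa_i=1-\alpha_i/2\pi$. The indices at a node of degree $\delta$ satisfy $\sum\kappa_i=2-\delta$. To that node associate the Riemann sphere with the metric
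$$\prod_i|\zeta-x_i|^{-2\kappa_i}\prod_{l=1}^{\delta}|\zeta-y_l|^{-2}\,|d\zeta|^2,$$
where the $x_i$ and $y_l$ are distinct points of $\mathbb C$. This metric is flat and regular at infinity. It has angle $\alpha_i$ at $x_i$ and a cylindrical end at each $y_l$.

Since the auxiliary graph is a tree, we can rescale the pieces so that corresponding ends have equal circumferences. Truncate the ends and glue. We obtain a sphere with angles $\alpha$ and $p$ disjoint simple closed geodesics realizing the splits. The holonomy of each geodesic remains a translation under deformations with fixed $\alpha$. So these geodesics persist on a nonempty open set $W$ of flat spheres.

For $X\in W$, the $p$ maximal open cylinders around these geodesics are disjoint and are bounded by saddle connections. Extend their boundaries to a geodesic triangulation. The complement of the cylinders consists of $p+1$ connected subcomplexes. Fix a spanning tree in each.

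Adding one saddle connection across each cylinder produces a geodesic spanning tree of $X$. For large $L$, each cylinder contains $\gg_XL$ such saddle connections of length at most $L$. Hence the number $\mathcal N(X,L)$ of geodesic spanning trees with $\ell\le L\sqrt A$ satisfies
$$\liminf_{L\to\infty}L^{-p}\,\mathcal N(X,L)>0\qquad(X\in W).$$

In genus zero every geodesic spanning tree is erasing, and the volume form does not depend on the choice of tree [N1]. Writing $V_F$ for the function $V$ of the labelled tree $F$, we get
$$\sum_FV_F(L)=\int_{\{A\le1\}}\mathcal N(X,L)\,d\mu(X).$$
The integral is over the space of flat spheres, in which $\{A\le1\}$ has finite volume [N2]. So this sum is a constant multiple of the mean number of trees. By Fatou's lemma it is $\gg L^p$ for large $L$. There are finitely many $F$, so one of them has $a\ge p$. ∎
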